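\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tri}{\mathfrak{t}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Blow-up of the critical norm for the magnetohydrodynamical system in bounded non smooth domains of dimension $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mild solution of the magnetohydrodynamical system in a bounded $\mathscr C^1$ domain of $\R^n$, $n\ge3$, is shown to exist as long as its $L^n$ norm stays bounded. For $n=3,4$ this norm tends to infinity at any blow-up time. In dimension $3$, Lipschitz domains with an interior cone condition are allowed. This is the Escauriaza--Seregin--\v Sver\'ak theorem in non smooth domains, and it includes the Navier--Stokes equations. Boundary regularity theory is replaced by an iteration of Calder\'on's splitting, which also shows that Leray--Hopf solutions are eventually regular in every dimension.
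\end{abstract}

{\scriptsize\tableofcontents}

\section{Introduction}

We consider a viscous, resistive, incompressible fluid in a bounded domain $\Omega\subset\R^n$, $n\ge3$, with exterior unit normal $\nu$. As in \cite{Mon25}, the velocity $u$ is a $1$-form and the magnetic field $b$ is a closed $2$-form. They satisfy
\begin{equation}\label{mhd}\tag{MHD}
\left\{\begin{aligned}
\partial_tu-\Delta u+d\pi+(u\cdot\nabla)u+\delta b\ip b&=0,\\
\partial_tb-\Delta b+d(u\ip b)&=0,\\
\delta u&=0
\end{aligned}\right.\qquad\text{in }(0,T)\times\Omega,
\end{equation}
together with
\begin{equation}\label{bc}\tag{BC}
u=0,\qquad\nu\wedge b=0,\qquad\nu\wedge\delta b=0\qquad\text{on }(0,T)\times\partial\Omega .
\end{equation}
Here $d$ and $\delta$ are the exterior and interior derivatives, $\ip$ is the interior product and $\pi$ is the pressure. For $n=3$ this is the classical system with a perfectly conducting wall, and $b=0$ gives the Navier--Stokes equations. In \cite{Mon25} both coupling terms have the opposite sign, which affects nothing below.

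We write $U=(u,b)$. The scaling $U\mapsto\lambda U(\lambda^2t,\lambda x)$ preserves the equations and the $L^n$ norm. Monniaux \cite{Mon25} proved that, in $\mathscr C^1$ domains, data in $L^n$ give a local mild solution, which is global if the data are small. The time of existence provided by that argument depends on the profile of the data and not only on their norm. It therefore leaves open the main question about large solutions: can they break down while the critical norm remains bounded?

For the Navier--Stokes equations in $\R^3$, Escauriaza, Seregin and \v Sver\'ak \cite{ESS03} proved that they cannot. Their theorem was extended to flat boundaries in \cite{Ser05} and to $\mathscr C^2$ boundaries in \cite{MS07}. Seregin \cite{Ser12} showed that the $L^3$ norm even tends to infinity at a singular time; see \cite{BS17,AB20} for flat and curved boundaries. For $n\ge4$, the theorem of \cite{ESS03} was obtained in $\R^n$ in \cite{DD09} and in the half-space in \cite{DW20}. For \eqref{mhd} there is an interior result in dimension $3$ \cite{MNS07}, and we know of none up to the boundary.

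The boundary results above rest on local regularity theory near the wall, which uses estimates for $\nabla^2u$ and $\nabla\pi$. Such estimates fail in $\mathscr C^1$ domains. What survives there, and partly in Lipschitz domains, is the semigroup theory \cite{She12,Tol18,McM18,GS25}; see \cite{She26,Lia26} for recent progress. We show that this is enough. Precise statements are Theorems~\ref{thm:eventual} and~\ref{thm:main} and Corollary~\ref{cor:weak}.

\begin{thm}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded $\mathscr C^1$ domain.
\begin{itemize}
\item[(a)] If a mild solution of \eqref{mhd}, \eqref{bc} has a finite maximal time $T^*$, then $\limsup_{t\to T^*}\|U(t)\|_n=\infty$. For $n=3,4$ the upper limit is a limit.
\item[(b)] A Leray--Hopf solution in $L^\infty(0,T;L^n)$ is unique and regular on $(0,T]$.
\item[(c)] Every Leray--Hopf solution is regular for $t\ge C\|U(0)\|_2^{4/(n-2)}$.
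\end{itemize}
\end{thm}

To our knowledge (a) and (b) are new for the Navier--Stokes equations as well. Statement (c) goes back to Leray \cite{Ler34} for $n=3$ and is classical for $n=4$ (see \cite{Kat84}). The usual proof uses $H^1\subset L^n$, and we are not aware of an earlier one for $n\ge5$, even for smooth domains and $b=0$.

The main tool is Theorem~\ref{thm:small}: a weak solution whose datum is small in $L^2+L^q$, $q>n$, is regular after a definite time. Calder\'on \cite{Cal90} split a solution into a regular solution and a remainder of finite energy. We repeat this splitting infinitely often, each time moving the bounded part of the remainder into the regular solution. The energy of the remainder then decreases superlinearly, as in De Giorgi's iteration \cite{DG57}, and no pressure or cut-off function appears. A local De Giorgi argument for the Navier--Stokes equations in dimension $3$ was given by Vasseur \cite{Vas07}.

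The rest follows the scheme of \cite{ESS03,Ser12}: rescale, pass to the limit, and apply backward uniqueness. Single splittings were used in such arguments in \cite{BS17,Alb18}. We apply the scheme at \emph{all} centres at once, so that its conclusion is a global smallness to which Theorem~\ref{thm:small} applies.

We close with the case of Lipschitz domains in dimension $3$. Statement (c) holds in all of them. Statements (a) and (b) hold if $\Omega$ has interior cones of opening larger than $2\arccos(1/\sqrt3)\approx109.5^\circ$, which allows reentrant edges and corners of any size. We do not treat narrower corners, such as those of a cube, and we do not obtain the full limit in (a) for $n\ge5$.

\section{Functional analytic tools}

Throughout, the bounded domain $\Omega$ satisfies one of the following conditions:
\[
\text{(D1)}\quad n\ge3\text{ and }\Omega\text{ is }\mathscr C^1;\qquad\qquad
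\text{(D2)}\quad n=3\text{ and }\Omega\text{ is (strongly) Lipschitz}.
\]
Proofs that are not given in this section are in the Appendix.

\subsection{The Stokes and Maxwell semigroups}

Let $\mathbb L^p_\sigma$ be the space of $u\in L^p(\Omega,\Lambda^1)$ with $\delta u=0$ and $\nu\cdot u=0$. Let $\mathsf R_p(\underline d)$ be the space of $2$-forms $d\alpha$ with $\alpha,d\alpha\in L^p$ and $\nu\wedge\alpha=0$. We put $DU=(\nabla u,\delta b)$ and
\[
H_p=\mathbb L^p_\sigma\times\mathsf R_p(\underline d),\qquad
V_p=\{U\in H_p\,;\ u\in W^{1,p}_0,\ \delta b\in L^p\},\qquad V=V_2 .
\]
The orthogonal projection onto $H_2$ is denoted by $\PP$, and its magnetic component by $\QQ$. Let $A$ be the self-adjoint operator in $H_2$ associated with the form $\|DU\|_2^2$ on $V$. Its two components are the Dirichlet--Stokes operator and the Maxwell operator. We use the following known result.

\begin{theorem}\label{thm:linear}
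There is $q\in(n,2n)$ such that, for $q'\le p\le r\le q$, the operator $\PP$ is a bounded projection from $L^p$ onto $H_p$, the semigroup $e^{-tA}$ is strongly continuous on $H_p$ and maps $H_p$ into $V_r$ for $t>0$, and
\begin{equation}\label{eq:linear}
\|e^{-tA}f\|_r+\sqrt t\,\|De^{-tA}f\|_r\le Ct^{-\frac n2(\frac1p-\frac1r)}\|f\|_p,\qquad t>0,\ f\in H_p .
\end{equation}
\end{theorem}

Under (D1) any $q\in(n,2n)$ will do, by \cite{GS25} and \cite[\S\S2.1--2.2]{Mon25}. Under (D2) any $q>3$ close enough to $3$ will do. For the velocity see \cite{FMM98,She12} and \cite[Corollary~1.2]{Tol18}; for the magnetic field see \cite[Theorems~5.1 and~7.1]{McM18} and \cite[\S2]{Mon21}. We fix $q$ and set
\[
\gamma=\tfrac nq\in(\tfrac12,1),\qquad\theta=\tfrac{1-\gamma}2,\qquad m=\tfrac{2n}{n-1}\in(2,n].
\]

\begin{lemma}\label{lem:sobolev}
\begin{itemize}
\item[(i)] If $2\le r\le q$ and $\mu=n(\frac12-\frac1r)\le1$, then $\|v\|_r\le C\|v\|_2^{1-\mu}\|Dv\|_2^{\mu}$ for $v\in V$.
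\item[(ii)] In the domain $\Omega/\lambda$, $0<\lambda\le1$, every $v\in V$ and every unit cube $\mathcal C$ satisfy
\[
\|v\|_{L^m(\mathcal C)}\le C\bigl(\|v\|_{L^2(3\mathcal C)}+\|Dv\|_{L^2(3\mathcal C)}\bigr),
\]
where $v$ and $Dv$ are extended by zero and $C$ does not depend on $\lambda$.
\end{itemize}
\end{lemma}

The constants in Theorem~\ref{thm:linear} and Lemma~\ref{lem:sobolev}(i) do not change when $\Omega$ is translated or dilated. The same is therefore true of all constants in \S\S2.2--2.3.

\subsection{Strong, mild and weak solutions}

For $U=(u,b)$, $U'=(u',b')$ and $U''=(u'',b'')$, define
\[
\tri(U,U',U'')=\int_\Omega\langle(u\cdot\nabla)u',u''\rangle+\langle b,\delta b'\wedge u''\rangle+\langle b,u'\wedge\delta b''\rangle .
\]
This makes sense when all three arguments are in $V$ and one of the last two is in $V_q$. It is then antisymmetric in $(U',U'')$.

A \emph{Leray--Hopf solution} on $[0,T)$ is a weakly continuous map $U:[0,T)\to H_2$ in $L^\infty(0,T;H_2)\cap L^2(0,T;V)$ with the following two properties. First,
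\begin{equation}\label{eq:weak}
\tfrac d{dt}\langle U,\Phi\rangle+\langle DU,D\Phi\rangle+\tri(U,U,\Phi)=0
\end{equation}
for all $\Phi=(\varphi,\psi)$ with $\varphi\in\mathscr C_c^\infty(\Omega,\Lambda^1)$, $\delta\varphi=0$, and $\psi\in\mathscr C^\infty(\overline\Omega,\Lambda^2)$. Second,
\begin{equation}\label{eq:energy}
\|U(t)\|_2^2+2\int_s^t\|DU\|_2^2\le\|U(s)\|_2^2,\qquad s<t<T,
\end{equation}
for $s=0$ and almost every $s$. Such times $s$ are called \emph{admissible}. Galerkin's method gives a Leray--Hopf solution on $[0,\infty)$ for every datum in $H_2$.

Replacing $\psi$ by $\QQ\psi$ does not change \eqref{eq:weak}. By density, it is equivalent to require \eqref{eq:weak} for all $\Phi\in V_q$. H\"older's and Sobolev's inequalities then show that $\partial_tU\in L^2(0,T;V_q')$.

The next lemma is a form of Monniaux's Leibniz formula \cite[\S2.4]{Mon25}.

\begin{lemma}\label{lem:bilinear}
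There is a bilinear map $\mathcal N:V_q\times V_q\to H_{q/2}$ such that $\langle\mathcal N(U,U'),\Phi\rangle=-\tri(U,U',\Phi)$ for all $\Phi\in V$, and
\[
\|\mathcal N(U,U')\|_{q/2}\le C\bigl(\|U\|_q\|DU'\|_q+\|DU\|_q\|U'\|_q\bigr).
\]
\end{lemma}

For $I=[s,s+\tau]$, let $Y(I)$ be the space of $a\in\mathscr C(I;H_q)\cap\mathscr C((s,s+\tau];V_q)$ for which
\[
\|a\|_{Y(I)}=\sup_{s<t\le s+\tau}\bigl(\|a(t)\|_q+\sqrt{t-s}\,\|Da(t)\|_q\bigr)<\infty .
\]
A \emph{strong solution} on $I$ is an element $a\in Y(I)$ such that
\[
a(t)=e^{-(t-s)A}a(s)+B(a,a)(t),\qquad B(a,a')(t)=\int_s^te^{-(t-\sigma)A}\mathcal N(a,a')(\sigma)\,d\sigma .
\]
Its restriction to a subinterval is a strong solution with no larger norm. It satisfies \eqref{eq:weak}, and \eqref{eq:energy} with equality for all pairs of times. ``Regular'' in the Introduction means strong. In particular, the velocity of a strong solution is H\"older continuous up to the boundary for $t>s$.

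\begin{lemma}\label{lem:kato}
There are $\eps_0\in(0,1]$ and $C_0\ge1$ with the following property. Let $a$ be a strong solution on $I=[s,s+\tau]$, possibly $a=0$, and let $f\in H_q$. If $\tau^\theta\|a\|_{Y(I)}\le\eps_0$ and $\tau^\theta\|f\|_q\le\eps_0$, there is a strong solution $a'$ on $I$ with
\[
a'(s)=a(s)+f,\qquad\|a'-a\|_{Y(I)}\le C_0\|f\|_q .
\]
\end{lemma}

\begin{lemma}\label{lem:relative}
Let $U$ be a Leray--Hopf solution on $[0,T)$, let $s$ be admissible, and let $a$ be a strong solution on $I=[s,s+\tau]$. Put $v=U-a$ and
\[
g=\|Da\|_q^{2/(2-\gamma)}+\|a\|_q^{2-2\gamma}\|Da\|_q^{2\gamma}.
\]
Then, for $t\in I$ with $t<T$,
\[
\|v(t)\|_2^2+\int_s^t\|Dv\|_2^2\le\|v(s)\|_2^2\,\exp\Bigl(C\int_s^tg\Bigr).
\]
If $\tau^\theta\|a\|_{Y(I)}\le1$, the exponential factor is bounded by a constant.
\end{lemma}

For $2\le p\le q$ and $h>0$ we shall often use the truncation inequalities
\begin{equation}\label{eq:trunc}
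\|f\one_{|f|\le h}\|_q\le h^{1-\frac pq}\|f\|_p^{p/q},\qquad
\|f\one_{|f|>h}\|_2\le h^{1-\frac p2}\|f\|_p^{p/2}.
\end{equation}

\begin{lemma}[Calder\'on's splitting]\label{lem:split}
Let $U$ be a Leray--Hopf solution on $[0,\tau)$ with $\|U(0)\|_n\le M$, and let $0<\eta\le\eps_0$. There is a strong solution $a$ on $[0,\tau]$, depending only on $U(0)$, $M$, $\eta$ and $\tau$, such that $v=U-a$ and $a$ satisfy
\[
\tau^\theta\|a\|_{Y([0,\tau])}\le\eta,\qquad\sup_t\|a(t)\|_n\le C(M),\qquad
\sup_t\|v(t)\|_2^2+\int_0^\tau\|Dv\|_2^2\le C(M,\eta)\,\tau^{\frac{n-2}2}.
\]
\end{lemma}

\begin{proposition}\label{prop:mild}
For $U_0\in H_n$ there are $T^*\in(0,\infty]$ and $U\in\mathscr C([0,T^*);H_n)$, with $U(0)=U_0$, such that:
\begin{itemize}
\item[(i)] $U$ is strong on every compact subinterval of $(0,T^*)$;
\item[(ii)] if $T^*<\infty$, then $\|U(t)\|_q\to\infty$ as $t\to T^*$;
\item[(iii)] $U$ is a Leray--Hopf solution, and any other one with datum $U_0$ coincides with $U$ as long as both are defined.
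\end{itemize}
\end{proposition}

We call $U$ the \emph{maximal mild solution}. The solutions constructed in \cite{Mon25} satisfy the energy identity, so they are restrictions of it.

\subsection{Regularity from small energy}

For $\tau>0$, consider the scale invariant norm
\[
[f]_\tau=\inf\bigl\{\tau^\theta\|f_1\|_q+\tau^{-\frac{n-2}4}\|f_2\|_2\,;\ f=f_1+f_2\bigr\}.
\]

\begin{theorem}\label{thm:small}
There is $\eps_1>0$ with the following property. If $U$ is a Leray--Hopf solution on $[0,\tau)$ and $[U(0)]_\tau\le\eps_1$, then $U$ coincides on $[\frac\tau2,\tau)$ with a strong solution $a$ on $[\frac\tau2,\tau]$, and $\tau^\theta\|a\|_{Y([\tau/2,\tau])}\le\eps_0$.
\end{theorem}

\begin{proof}
By scaling we may take $\tau=1$. After applying $\PP$, we can write $U(0)=f_0+v_0$ with $f_0\in H_q$ and $\|f_0\|_q+\|v_0\|_2\le C\eps_1$. Let $t_0=0$ and $e_0=\|v_0\|_2$, and let $a_0$ be the strong solution on $[0,1]$ with datum $f_0$.

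We construct admissible times $t_j$, with $t_j<t_{j+1}<t_j+2^{-j-2}$, and strong solutions $a_j$ on $I_j=[t_j,1]$, such that
\begin{equation}\label{eq:induction}
\|a_j\|_{Y(I_j)}\le\eps_0,\qquad e_j:=\|U(t_j)-a_j(t_j)\|_2\le2^{-nj/4}e_0 .
\end{equation}
This holds for $j=0$ if $\eps_1$ is small. Suppose that it holds up to the index $j$. By Lemma~\ref{lem:relative},
\begin{equation}\label{eq:ej}
\sup_{t_j\le t<1}\|U(t)-a_j(t)\|_2^2+\int_{t_j}^1\|D(U-a_j)\|_2^2\le Ce_j^2 .
\end{equation}
Hence there is an admissible $t_{j+1}\in(t_j,t_j+2^{-j-2})$ at which $v=(U-a_j)(t_{j+1})$ belongs to $V$ and satisfies $\|v\|_2\le Ce_j$ and $\|Dv\|_2\le C2^{j/2}e_j$. Lemma~\ref{lem:sobolev}(i), with $r=m$ and $\mu=\frac12$, gives
\[
\|v\|_m\le C2^{j/4}e_j\le C2^{-(n-1)j/4}e_0 .
\]
Put $f_{j+1}=\PP(v\one_{|v|\le1})$, so that $v-f_{j+1}=\PP(v\one_{|v|>1})$. By \eqref{eq:trunc}, and because $\frac m2=\frac n{n-1}$,
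\[
\|f_{j+1}\|_q\le C\bigl(2^{-nj/4}e_0\bigr)^{2/q},\qquad
\|v-f_{j+1}\|_2\le\|v\|_m^{m/2}\le C2^{-nj/4}e_0^{n/(n-1)} .
\]
Lemma~\ref{lem:kato} provides a strong solution $a_{j+1}$ on $I_{j+1}$ with
\[
a_{j+1}(t_{j+1})=a_j(t_{j+1})+f_{j+1},\qquad\|a_{j+1}-a_j\|_{Y(I_{j+1})}\le C_0\|f_{j+1}\|_q .
\]
Thus $e_{j+1}=\|v-f_{j+1}\|_2$ and
\[
\|a_{j+1}\|_{Y(I_{j+1})}\le C_0\sum_{i\le j+1}\|f_i\|_q\le C\bigl(\eps_1+\eps_1^{2/q}\bigr).
\]
None of the constants depends on $j$. Since $\frac n{n-1}>1$, a small enough $\eps_1$ gives \eqref{eq:induction} at the index $j+1$.

All the $t_j$ are smaller than $\frac12$, and $\sum\|f_j\|_q<\infty$. So $a_j$ converges in $Y([\frac12,1])$ to a strong solution $a$ of norm at most $\eps_0$. Letting $j\to\infty$ in \eqref{eq:ej} shows that $U=a$ on $[\frac12,1)$.
\end{proof}

\subsection{Interior estimates and backward uniqueness}

If $db=0$, then $\delta b\ip b$ is the divergence of an expression quadratic in $b$, the Maxwell stress. So there is a quadratic map $\Sigma$ with constant coefficients for which \eqref{mhd} reads
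\begin{equation}\label{eq:local}
\partial_tU-\Delta U+(d\pi,0)=\operatorname{div}\Sigma(U),\qquad\delta u=0,\qquad db=0 .
\end{equation}
A \emph{local solution} is a distributional solution of \eqref{eq:local} in $L^2_{\rm loc}$, with no assumption on the distribution $\pi$. The computation behind the antisymmetry of $\tri$ gives the pointwise identity
\begin{equation}\label{eq:flux}
\langle U,\operatorname{div}\Sigma(U)\rangle=\operatorname{div}G(U),\qquad|G(U)|\le C|U|^3 .
\end{equation}
For closed $b$ we have $-\Delta b=d\delta b$. Hence, for concentric balls $B'\Subset B$,
\begin{equation}\label{eq:gaffney}
\|\nabla b\|_{L^p(B')}\le C\bigl(\|b\|_{L^p(B)}+\|\delta b\|_{L^p(B)}\bigr),\qquad1<p<\infty .
\end{equation}
Since $q>n$, a strong solution is therefore a locally bounded local solution.

Let $B_r=B(0,r)$ and $Q_r=(-r^2,0)\times B_r$, and put
\[
E(r)=r^{2-n}\Bigl(\sup_{-r^2<t<0}\int_{B_r}|U|^2+\iint_{Q_r}|\nabla U|^2\Bigr),\qquad
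J(r)=r^{2-n}\iint_{Q_r}\bigl(r^{-2}|U|^2+|\nabla U|^2\bigr).
\]
Note that $J(r)\le E(r)$. The next lemma avoids the pressure in the way introduced by Serrin \cite{Srr62}; see also \cite{Wol15}. The use of an $L^n$ bound in high dimensions comes from \cite{DD09}.

\begin{lemma}\label{lem:interior}
Let $U$ be a bounded local solution in $Q_1$, and let $K\ge1$.
\begin{itemize}
\item[(i)] If $|U|\le K$, then $|\nabla^jU|\le C(j,K)$ in $Q_{1/2}$ for every $j$.
\item[(ii)] Suppose that $E(1)\le K$ and, if $n\ge5$, that $\sup_t\|U(t)\|_{L^n(B_1)}\le K$. There is $\eps(K)>0$ such that $J(1)\le\eps(K)$ implies $|U|\le C(K)$ in $Q_{1/4}$.
\end{itemize}
\end{lemma}

We need two uniqueness theorems for the heat operator. Put $\vartheta_0=2\arccos(1/\sqrt3)$.

\begin{theorem}[\cite{ESS03}, Theorems~4.1 and~5.1; \cite{LS12}]\label{thm:BU}
Let $O\subset\R^n$ be a connected open set, let $I=(t_0,t_1)$, and let $\Xi:I\times O\to\R^N$. Suppose that $\Xi$, $\nabla\Xi$, $\nabla^2\Xi$ and $\partial_t\Xi$ are bounded and that
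\begin{equation}\label{eq:ineq}
|\partial_t\Xi-\Delta\Xi|\le C(|\Xi|+|\nabla\Xi|).
\end{equation}
Then $\Xi=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Xi(t_1,\cdot)=0$, and $O$ is a half-space or a circular cone of opening angle larger than $\vartheta_0$;
\item[(ii)] $\Xi$ vanishes on $I\times O'$ for some nonempty open set $O'\subset O$.
\end{itemize}
\end{theorem}

The case of a cone is due to Li and \v Sver\'ak and is needed only under (D2). It is stated in \cite{LS12} for scalar functions. The proof there uses \eqref{eq:ineq} and $L^2$ Carleman inequalities for the heat operator, which can be summed over the components.

\begin{lemma}\label{lem:liouville}
Let $O$ be $\R^n$ or the region above the graph of a Lipschitz function. Let $u\in L^2(\R^n)+L^n(\R^n)$ be a $1$-form vanishing outside $O$. If $\delta u=0$ in $\R^n$ and $du=0$ in $O$, then $u=0$.
\end{lemma}

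\section{Regularity results in critical spaces}

\subsection{Eventual regularity}

\begin{theorem}\label{thm:eventual}
Assume {\rm(D1)} or {\rm(D2)}. Let $U$ be a Leray--Hopf solution on $[0,\infty)$, and put
\[
t_*=\bigl(\|U(0)\|_2/\eps_1\bigr)^{4/(n-2)} .
\]
Then $U$ is strong on every compact subinterval of $(t_*,\infty)$, and $\|U(t)\|_q\le Ct^{-\theta}$ for $t>t_*$. Moreover, the maximal mild solution with the same datum, if the datum is in $H_n$, satisfies $T^*\le t_*$ or $T^*=\infty$.
\end{theorem}

\begin{proof}
For $\tau>t_*$ we have $[U(0)]_\tau\le\eps_1$, so Theorem~\ref{thm:small} applies. For the last assertion, suppose that $t_*<T^*<\infty$ and take $\tau=T^*$. The resulting bound contradicts Proposition~\ref{prop:mild}(ii).
\end{proof}

\subsection{Blow-up limits}

From now on we assume (D1), or (D2) together with the following interior cone condition:
\begin{quote}
(IC)\quad There are $h>0$ and $\vartheta>\vartheta_0$ such that every point of $\partial\Omega$ is the vertex of an open circular cone of height $h$ and opening angle $\vartheta$ contained in $\Omega$.
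\end{quote}
Let $U$ be a maximal mild solution with $T=T^*<\infty$. Suppose, in view of a contradiction, that there are $M$ and positive times $t_k\uparrow T$ such that
\begin{equation}\label{eq:hyp}
\|U(t_k)\|_n\le M\ \text{ for all }k,\qquad\text{and, if }n\ge5,\quad\|U(t)\|_n\le M\ \text{ for all }t<T .
\end{equation}
Since $U$ is bounded in $H_2$ and $\partial_tU\in L^2(0,T;V_q')$, the weak limit $U(T)$ of $U(t)$ as $t\to T$ exists in $H_2$. By \eqref{eq:hyp} it belongs to $L^n$.

Put $\lambda_k=\sqrt{T-t_k}$. Given any points $x_k\in\Omega$, define
\[
\Omega_k=\frac{\Omega-x_k}{\lambda_k},\qquad U_k(t,x)=\lambda_kU(T+\lambda_k^2t,\,x_k+\lambda_kx),\qquad-1\le t\le0 .
\]
Forms on $\Omega_k$ are extended by zero to $\R^n$. For each $\eta\le\eps_0$, Lemma~\ref{lem:split} gives $U_k=a_k+v_k$ with
\begin{equation}\label{eq:split}
\|a_k\|_{Y([-1,0])}\le\eta,\qquad
\sup_t\|a_k(t)\|_n+\sup_t\|v_k(t)\|_2^2+\int_{-1}^0\|Dv_k\|_2^2\le C(M,\eta).
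\end{equation}
Changing the points $x_k$ only translates $\Omega_k$, $U_k$, $a_k$ and $v_k$.

\begin{proposition}\label{prop:vanish}
For every choice of $x_k\in\Omega$ and $s_k\in[-\frac12,0]$, we have $U_k(s_k)\rightharpoonup0$ in $L^2_{\rm loc}(\R^n)$.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. We use \eqref{eq:split} with $\eta=\eps_0$.

\smallskip\noindent\emph{Step 1: the limit.}
If $\operatorname{dist}(x_k,\partial\Omega)/\lambda_k$ is unbounded, we may assume that $\Omega_k$ exhausts $O=\R^n$. Otherwise we work in a boundary chart around a limit point of $(x_k)$. The rescaled graphs converge locally uniformly along a subsequence, so $\Omega_k$ converges to a Lipschitz epigraph $O$. This limit is a half-space under (D1). Under (IC) it contains an infinite cone of opening $\vartheta$. Thus $O$ always contains a set $\Gamma$ to which Theorem~\ref{thm:BU}(i) applies.

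The forms $U_k(t)$ are bounded in $L^2+L^n$. Let $\Phi=(\varphi,\psi)\in\mathscr C_c^\infty(O)$ with $\delta\varphi=0$. By \eqref{eq:local}, the functions $t\mapsto\langle U_k(t),\Phi\rangle$ are uniformly Lipschitz for large $k$. We may assume that they converge uniformly, for every such $\Phi$.

Consider the pairs in $L^2+L^n$ that vanish outside $O$ and whose first component is divergence free in $\R^n$. Every weak limit point of a sequence $U_k(\sigma_k)$ is such a pair. By Lemma~\ref{lem:liouville}, the test forms $\Phi$ separate these pairs. It follows that there is a weakly continuous map $U_\infty=(u_\infty,b_\infty)$ on $[-1,0]$, taking such pairs as values, with
\begin{equation}\label{eq:weakconv}
U_k(\sigma_k)\rightharpoonup U_\infty(\sigma)\ \text{ in }L^2_{\rm loc}(\R^n)\qquad\text{whenever }\sigma_k\to\sigma .
\end{equation}
By \eqref{eq:split} and \eqref{eq:gaffney}, $U_k$ is bounded in $L^2(-\frac34,0;H^1(B))$ for every ball $B\Subset O$. Together with \eqref{eq:weakconv}, this gives strong convergence in $L^2((-\frac34,0)\times B)$. Hence $U_\infty$ is a local solution in $(-\frac34,0)\times O$. Finally, for every $R$,
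\[
\|U_k(0)\|_{L^n(B_R)}=\|U(T)\|_{L^n(B(x_k,\lambda_kR))}\to0,
\]
whatever the points $x_k$ are. So $U_\infty(0)=0$. We shall show that $U_\infty=0$ on $[-\frac12,0]$.

\smallskip\noindent\emph{Step 2: the limit far from the origin.}
The measures
\[
\bigl(|v_k|^2+|Dv_k|^2+|a_k|^q+|Da_k|^q\bigr)\,dt\,dx\qquad\text{on }[-\tfrac34,0]\times\R^n
\]
have bounded mass. We may assume that they converge vaguely to a finite measure. Let $\mu_x$ be the mass that it gives to $[-\frac34,0]\times\overline{B(x,2)}$; then $\mu_x\to0$ as $|x|\to\infty$. If $\overline{B(x,2)}\subset O$, then \eqref{eq:gaffney} and H\"older's inequality give
\[
\limsup_k\int_{-3/4}^0\int_{B(x,1)}\bigl(|U_k|^2+|\nabla U_k|^2\bigr)\le C\bigl(\mu_x+\mu_x^{2/q}\bigr).
\]
Translate $\Gamma$ far enough along its axis. For $x\in\Gamma$, $t\in(-\frac12,0)$ and $k$ large, Lemma~\ref{lem:interior}(ii) then applies to $U_k$ on $(t-\frac14,t)\times B(x,\frac12)$. The constant $K$ comes from \eqref{eq:split}, and from \eqref{eq:hyp} if $n\ge5$; it does not depend on $x$, $t$ or $k$. We pass to the limit and use Lemma~\ref{lem:interior}(i). This shows that $U_\infty$ and each of its space derivatives are bounded on $(-\frac12,0)\times\Gamma$.

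Put $\omega=du_\infty$ and $\Xi=(\omega,b_\infty,\nabla b_\infty)$. Applying $d$ to the momentum equation gives
\[
\partial_t\omega-\Delta\omega=-d(u_\infty\ip\omega)-d(\delta b_\infty\ip b_\infty).
\]
We also use the equation for $b_\infty$ and its first derivatives. Together they show that $\Xi$ satisfies the hypotheses of Theorem~\ref{thm:BU} wherever $U_\infty$ has bounded space derivatives. Since $U_\infty(0)=0$, we obtain
\begin{equation}\label{eq:cone}
\Xi=0\quad\text{in }(-\tfrac12,0)\times\Gamma .
\end{equation}

\noindent\emph{Step 3: regular times.}
For almost every $s\in(-\frac12,0)$, a subsequence of $U_k(s)$ is bounded in $L^n$, say by $K$. If $n\ge5$ this is \eqref{eq:hyp}. If $n\le4$, Fatou's lemma gives $\liminf_k\|Dv_k(s)\|_2<\infty$ for almost every $s$, and Lemma~\ref{lem:sobolev}(i) applies with $r=n$.

Fix such an $s$, and write $f=U_k(s)$. For $L>1$ and $\tau=h^{-2}$, cut $f$ at the heights $h/L$, $h$ and $hL$. Then \eqref{eq:trunc} gives
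\[
[f]_\tau\le L^{-2\theta}K^{n/q}+L^{1-\frac n2}K^{n/2}+\rho^{1/q}+\rho^{1/2},\qquad
\rho=\int_{h/L<|f|\le hL}|f|^n .
\]
Choose $L$ so that the first two terms add up to at most $\eps_1/2$. Take $h=h_0L^{2i}$ with $1\le i\le N$, where $h_0$ is as large as we please. The corresponding sets $\{h/L<|f|\le hL\}$ are disjoint, so $\rho\le K^n/N$ for one value of $i$. Along a subsequence this value is the same for all $k$. With $N$ large, we have found an arbitrarily small $\tau$ for which $[U_k(s)]_\tau\le\eps_1$ along a subsequence.

By Theorem~\ref{thm:small}, $\|U_k\|_q+\|DU_k\|_q$ is then bounded on $I=(s+\frac34\tau,s+\tau)$. By \eqref{eq:gaffney} and Morrey's embedding, $U_\infty$ is locally bounded in $I\times O$. By Lemma~\ref{lem:interior}(i), so are its space derivatives. The union of these intervals $I$ is dense in $[-\frac12,0]$.

\smallskip\noindent\emph{Step 4: conclusion.}
On each such interval, \eqref{eq:cone} and Theorem~\ref{thm:BU}(ii) give $\Xi=0$ in $I\times O$. Thus $b_\infty(t)=0$ and $du_\infty(t)=0$ in $O$ for $t\in I$. Lemma~\ref{lem:liouville} gives $u_\infty(t)=0$. By weak continuity, $U_\infty=0$ on $[-\frac12,0]$, and \eqref{eq:weakconv} completes the proof.
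\end{proof}

\subsection{Blow-up of the critical norm}

\begin{theorem}\label{thm:main}
Assume {\rm(D1)}, or {\rm(D2)} and {\rm(IC)}. Let $U$ be the maximal mild solution with datum $U_0\in H_n$, and suppose that $T^*<\infty$. Then
\[
\lim_{t\to T^*}\|U(t)\|_n=\infty\quad\text{if }n=3,4,\qquad\qquad
\limsup_{t\to T^*}\|U(t)\|_n=\infty\quad\text{if }n\ge5 .
\]
\end{theorem}

\begin{proof}
If the conclusion fails, \eqref{eq:hyp} holds. We turn the local vanishing in Proposition~\ref{prop:vanish} into global smallness, in the manner of Lions' vanishing lemma \cite{Lio84}.

Fix $\eta\le\eps_0$ and use \eqref{eq:split}. Choose $s_k\in(-\frac12,-\frac14)$ such that
\[
\|v_k(s_k)\|_2+\|Dv_k(s_k)\|_2\le C(M,\eta).
\]
In what follows, $U_k$, $a_k$ and $v_k$ are evaluated at the time $s_k$. We claim that
\begin{equation}\label{eq:supcube}
\sup_{\mathcal C}\|U_k\|_{L^2(\mathcal C)}\to0,
\end{equation}
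the supremum being taken over all unit cubes.

Suppose that this fails along a sequence of cubes. We choose the centres $x_k$ so that these cubes contain the origin, and we may assume that $\Omega_k\to O$ as in Step~1 above. By \eqref{eq:gaffney}, $U_k$ is bounded in $H^1$ on compact subsets of $O$. By Proposition~\ref{prop:vanish}, it tends to $0$ in $L^2$ on these subsets. It is also bounded in $L^m(B_R)$ for every $R$, by Lemma~\ref{lem:sobolev}. Since $m>2$, a thin neighbourhood of $\partial O$ contributes arbitrarily little to its $L^2(B_R)$ norm. So $U_k\to0$ in $L^2(B_R)$, which is a contradiction.

Now partition $\R^n$ into unit cubes, and put
\[
\beta_{\mathcal C}=\|v_k\|_{L^2(3\mathcal C)}+\|Dv_k\|_{L^2(3\mathcal C)} .
\]
Then $\sum\beta_{\mathcal C}^2\le C(M,\eta)$. Given $\kappa>0$, let $G_k$ be the union of the cubes with $\beta_{\mathcal C}>\kappa$. There are at most $C(M,\eta)\kappa^{-2}$ of them, so \eqref{eq:supcube} gives $\|U_k\one_{G_k}\|_2\to0$. On the other cubes, Lemma~\ref{lem:sobolev}(ii) gives
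\[
\|v_k\one_{G_k^c}\|_m^m\le C\sum_{\beta_{\mathcal C}\le\kappa}\beta_{\mathcal C}^m\le C(M,\eta)\,\kappa^{m-2}.
\]
Write $U_k=U_k\one_{G_k}+a_k\one_{G_k^c}+v_k\one_{G_k^c}$. We apply \eqref{eq:trunc} to the last term, let $k\to\infty$, and then let $\kappa\to0$. The result is
\[
\limsup_k\,[U_k(s_k)]_1\le\eta .
\]
Since $\frac14<|s_k|<\frac12$, a small enough $\eta$ and a large enough $k$ give $[U_k(s_k)]_{|s_k|}\le\eps_1$. By Theorem~\ref{thm:small}, $\|U_k(t)\|_q$ stays bounded as $t\to0$. So $\|U(t)\|_q$ stays bounded as $t\to T^*$, contrary to Proposition~\ref{prop:mild}(ii).
\end{proof}

\begin{corollary}\label{cor:weak}
Let $\Omega$ be as in Theorem~\ref{thm:main} and let $T<\infty$. Let $U$ be a Leray--Hopf solution on $[0,T)$ that belongs to $L^\infty(0,T;L^n)$. Then $U$ extends to an element of $\mathscr C([0,T];H_n)$ which is strong on $[s,T]$ for every $s\in(0,T)$. It is the only Leray--Hopf solution on $[0,T)$ with datum $U(0)$.
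\end{corollary}

\begin{proof}
By weak continuity, $\|U(t)\|_n$ is bounded for all $t\in[0,T)$; in particular $U(0)\in H_n$. By Proposition~\ref{prop:mild}(iii), $U$ is the maximal mild solution up to the time $\min(T,T^*)$. Theorem~\ref{thm:main} gives $T^*>T$.
\end{proof}

\appendix

\section{Deferred proofs}

\subsection{Sobolev and bilinear estimates}

\begin{proof}[Proof of Lemma~\ref{lem:sobolev}]
For the velocity these are the usual inequalities in $H^1_0$. For the magnetic field we argue as in \cite[\S2.2]{Mon25}. Let $w$ be a $2$-form with $\nu\wedge w=0$ and
\[
N(w):=\|w\|_2+\|dw\|_2+\|\delta w\|_2<\infty .
\]
By \cite[Theorem~4.6]{CM10}, there are operators $T$ and $L$, bounded from $L^2$ to $H^1_0$, such that $w=dTw+Tdw+Lw$. Hence $w_2=w-dTw$ satisfies
\[
\|w_2\|_2\le C\|w\|_2,\qquad\|w_2\|_{H^1}\le CN(w),\qquad(1-\QQ)w=(1-\QQ)w_2 .
\]
The same theorem provides operators without boundary conditions. Conjugated by the Hodge star, they give a form $w_1=w-\delta Rw$ with the same two bounds and with $\QQ w=\QQ w_1$. Since $\QQ$ is bounded on $L^r$, the Gagliardo--Nirenberg inequality for $w_1$ and $w_2$ yields
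\[
\|w\|_r\le C\|w\|_2^{1-\mu}N(w)^\mu .
\]
For (i), take $w=b$ and use $\|b\|_2\le C\|\delta b\|_2$, which holds on $\mathsf R_2(\underline d)$ because this range is closed. In $\Omega/\lambda$, the term $\|w\|_2$ in $N(w)$ acquires a factor $\lambda\le1$. For (ii), take $w=\chi b$, where $\chi$ is a cut-off function equal to $1$ on $\mathcal C$ and supported in $3\mathcal C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bilinear}]
Only the last term of $\tri$ needs to be rewritten. Let $\nabla u'*b$ stand for a bilinear expression in $\nabla u'$ and $b$ with constant coefficients. If $u'\in\mathscr C_c^\infty(\Omega)$ and $db=0$, then
\[
d(u'\ip b)=(u'\cdot\nabla)b+\nabla u'*b,\qquad
\delta(u'\wedge b)=-(u'\cdot\nabla)b-u'\wedge\delta b+\nabla u'*b .
\]
We add these identities and pair the sum with the closed form $\psi$, where $\Phi=(\varphi,\psi)\in V$. This gives
\[
\langle u'\ip b,\delta\psi\rangle=\langle\nabla u'*b-u'\wedge\delta b,\psi\rangle .
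\]
The identity extends to $u'\in W^{1,q}_0$, because $V\subset L^{(q/2)'}$. For $n=3$ this inclusion follows from Lemma~\ref{lem:sobolev}(i), and for $n\ge4$ it is obvious. We set
\[
\mathcal N(U,U')=-\PP\bigl((u\cdot\nabla)u'+\delta b'\ip b,\ \nabla u'*b-u'\wedge\delta b\bigr).
\]
The estimate follows from H\"older's inequality, since $q'\le q/2$.
\end{proof}

\subsection{Strong and weak solutions}

\begin{proof}[Proof of Lemma~\ref{lem:kato}]
This is Kato's method \cite{Kat84}. We may take $s=0$. By Lemma~\ref{lem:bilinear},
\[
\|\mathcal N(w,w')(\sigma)\|_{q/2}\le C\sigma^{-1/2}\|w\|_Y\|w'\|_Y .
\]
We use \eqref{eq:linear} with $p=q/2$ and $r=q$. The two kernels that appear are $(t-\sigma)^{-\gamma/2}$ and $(t-\sigma)^{-(1+\gamma)/2}$, so
\[
\|B(w,w')\|_Y\le C\tau^\theta\|w\|_Y\|w'\|_Y .
\]
The equation for $w=a'-a$ is
\[
w=e^{-tA}f+B(w,w)+B(a,w)+B(w,a).
\]
If $\eps_0$ is small, its right-hand side is a contraction on a ball of radius $C_0\|f\|_q$ in $Y(I)$.
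\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:relative}]
Away from the time $s$ we have $a\in L^\infty(V_q)$ and $\partial_ta\in L^\infty(V')$. Moreover $U\in L^2(V)$ and $\partial_tU\in L^2(V_q')$. Mollification in time therefore gives
\[
\tfrac d{dt}\langle U,a\rangle=-2\langle DU,Da\rangle-\tri(U,U,a)-\tri(a,a,U)=-2\langle DU,Da\rangle+\tri(v,a,v),
\]
where the second equality follows from antisymmetry.

Let $v^u$ and $a^u$ be the velocity components of $v$ and $a$. We have
\[
|\tri(v,a,v)|\le C\|Da\|_q\|v\|_2\|v^u\|_{\frac{2q}{q-2}}+C\|a^u\|_\infty\|v\|_2\|Dv\|_2 .
\]
The Gagliardo--Nirenberg inequalities give
\[
\|v^u\|_{\frac{2q}{q-2}}\le C\|v\|_2^{1-\gamma}\|Dv\|_2^\gamma,\qquad
\|a^u\|_\infty\le C\|a\|_q^{1-\gamma}\|Da\|_q^\gamma .
\]
By Young's inequality,
\[
|\tri(v,a,v)|\le\tfrac12\|Dv\|_2^2+Cg\|v\|_2^2 .
\]
Since $\gamma<1$, the function $g$ is integrable on $I$, and $\int_Ig\le C$ if $\tau^\theta\|a\|_{Y(I)}\le1$.

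We can thus integrate the first identity from $s$ to $t$, using the weak continuity of $U$ and the continuity of $a$ at $s$. Combining it with \eqref{eq:energy} and the energy identity for $a$, we get
\[
\|v(t)\|_2^2+\int_s^t\|Dv\|_2^2\le\|v(s)\|_2^2+C\int_s^tg\|v\|_2^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
By scaling we may take $\tau=1$. Put $f=\PP(U(0)\one_{|U(0)|\le h})$. By \eqref{eq:trunc}, we can choose $h=h(M,\eta)$ so that $C_0\|f\|_q\le\eta$. We also have $\|f\|_n\le CM$ and $\|U(0)-f\|_2\le h^{1-n/2}M^{n/2}$.

Let $a$ be the strong solution with datum $f$ given by Lemma~\ref{lem:kato}. The bound on $v$ follows from Lemma~\ref{lem:relative}. Finally, \eqref{eq:linear} with $p=q/2$ and $r=n$ gives
\[
\|a(t)\|_n\le C\|f\|_n+C\eta^2\int_0^t(t-\sigma)^{\frac12-\gamma}\sigma^{-\frac12}\,d\sigma\le C(M).\qedhere
\]
\end{proof}

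\begin{proof}[Proof of Proposition~\ref{prop:mild}]
Put
\[
\|w\|_{X_\tau}=\sup_{0<t\le\tau}t^\theta\bigl(\|w(t)\|_q+\sqrt t\,\|Dw(t)\|_q\bigr).
\]
By \eqref{eq:linear} and the density of $H_q$ in $H_n$, we have $\|e^{-tA}U_0\|_{X_\tau}\to0$ as $\tau\to0$. Moreover
\[
\|\mathcal N(w,w')(\sigma)\|_{q/2}\le C\sigma^{\gamma-\frac32}\|w\|_{X_\tau}\|w'\|_{X_\tau},
\]
and the right-hand side is integrable because $\gamma>\frac12$. Hence
\[
\|B(w,w')\|_{X_\tau}+\sup_{t\le\tau}\|B(w,w')(t)\|_n\le C\|w\|_{X_\tau}\|w'\|_{X_\tau}.
\]
The contraction principle gives a local solution $U\in\mathscr C([0,\tau];H_n)$, with $\|U\|_{X_t}\to0$ as $t\to0$. Strong solutions are unique by Lemma~\ref{lem:relative}. So Lemma~\ref{lem:kato} continues $U$ to a maximal interval, and gives (i) and (ii). The energy identity holds from the time $0$ by continuity.

For uniqueness we use an argument of the type found in \cite{Bar18}. Let $U'$ be another Leray--Hopf solution with datum $U_0$, and put $w=U'-U$. We apply Lemma~\ref{lem:split} to $U$ and $U'$, with $\tau=2s$ and the same $a$. This gives $\|w(s)\|_2^2\le Cs^{(n-2)/2}$ for small $s$.

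Next we apply Lemma~\ref{lem:relative} to $U'$, with $U$ as the strong solution. Since $\|U\|_{X_t}\to0$, we have $Cg(t)\le\frac1{4t}$ for small $t$. For small $t$ and admissible $s<t$, it follows that
\[
\|w(t)\|_2^2\le C(t/s)^{1/4}s^{(n-2)/2}.
\]
Letting $s\to0$ shows that $w=0$ for small times. Lemma~\ref{lem:relative} then gives $w=0$ at all later times.
\end{proof}

\subsection{Interior estimates}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Let $\chi\in\mathscr C_c^\infty(B_1)$ be equal to $1$ on $B_{3/4}$, and put $F=\chi\Sigma(U)$. Let $W$, with divergence free first component, solve
\[
\partial_tW-\Delta W+(dp,0)=\operatorname{div}F\quad\text{in }(-1,0)\times\R^n,\qquad W(-1)=0 .
\]
Then $p$ is obtained from $F$ by a Calder\'on--Zygmund operator in $x$. Also $W$ is the convolution of $F$ with a kernel bounded by $C(|x|+\sqrt t)^{-n-1}$.

In $(-1,0)\times B_{3/4}$, the difference $Z=U-W=(Z^u,Z^b)$ has the following properties: $Z^b$ and $dZ^u$ are caloric, and $-\Delta Z^u=\delta dZ^u$. Interior estimates for the heat and Laplace equations give
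\begin{equation}\label{eq:Z}
\sup_{Q_{1/2}}|\nabla^jZ|\le C_j\sup_t\|Z(t)\|_{L^1(B_{3/4})}.
\end{equation}

(i) If $F$ is bounded, or bounded in time with values in the H\"older--Zygmund space $\mathscr C^\alpha$, then $W$ is bounded in time with values in $\mathscr C^{1/2}$, or $\mathscr C^{\alpha+1/2}$ respectively. With \eqref{eq:Z}, $U$ gains half a derivative in a smaller cylinder. We iterate this and use a covering argument.

(ii) Write $E=E(1)$ and $J=J(1)$, and let constants depend on $K$. Splitting the following integral at $t-\sigma=J/E$ gives
\begin{equation}\label{eq:W1}
\|W(t)\|_{L^1(\R^n)}\le C\int_{-1}^t(t-\sigma)^{-1/2}\|U(\sigma)\|_{L^2(B_1)}^2\,d\sigma\le CE^{1/2}J^{1/2}.
\end{equation}
By \eqref{eq:Z}, it follows that $|Z|+|\nabla Z|\le CE^{1/2}$ in $Q_{1/2}$. Therefore $W=U-Z$ satisfies
\[
\sup_{-1/4<t<0}\int_{B_{1/2}}|W|^2+\iint_{Q_{1/2}}|\nabla W|^2\le CE .
\]
Put $\kappa=\frac1{n+2}$. Nash's inequality $\|W\|_2\le C\|W\|_1^{2\kappa}\|W\|_{H^1}^{1-2\kappa}$ on $B_{1/2}$ and \eqref{eq:W1} give
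\[
\|W\|_{L^2(Q_{1/2})}\le CE^{1/2}J^{\kappa}.
\]
We claim that
\begin{equation}\label{eq:cubic}
\iint_{Q_{1/2}}\bigl(|U|^2+|p|\bigr)|W|\le CEJ^\kappa .
\end{equation}
If $n\le4$, the embedding $H^1\subset L^4$ gives $\|U\|_{L^3(Q_1)}^3\le CE^{1/2}J$ and $\|W\|_{L^3(Q_{1/2})}\le CE^{1/2}$. The integral is then at most $CE^{5/6}J^{2/3}\le CEJ^{1/2}$. If $n\ge5$, the $L^n$ bound and the embedding $H^1\subset L^{2n/(n-2)}$ bound $|U|^2$ in $L^2(Q_1)$, and hence $p$ in $L^2$, by $CE^{1/2}$. In both cases \eqref{eq:cubic} follows, since $J\le K$.

Multiply the equation for $W$ by $\phi W$, where $\phi\ge0$ is a cut-off function in $Q_{1/2}$ equal to $1$ on $Q_{1/4}$. In the nonlinear term we write $W=U-Z$, use \eqref{eq:flux} for the part containing $U$, and integrate by parts. This term is then bounded by
\[
C\iint_{Q_{1/2}}|U|^3+|U|^2\bigl(|Z|+|\nabla Z|\bigr)\le C\iint_{Q_{1/2}}|U|^2|W|+CE^{1/2}J .
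\]
The other terms are bounded by $C\iint_{Q_{1/2}}(|W|^2+|p||W|)$. By \eqref{eq:cubic},
\[
\sup_{-1/16<t<0}\int_{B_{1/4}}|W|^2+\iint_{Q_{1/4}}|\nabla W|^2\le CEJ^\kappa .
\]
Adding the contribution of $Z$, we obtain
\[
E(\rho)\le C\bigl(\rho^2+\rho^{2-n}J(1)^\kappa\bigr)E(1),\qquad0<\rho\le\tfrac14 .
\]
Choose $\rho$, and then $\eps_2$, so that $E(r)\le K$ and $J(r)\le\eps_2$ imply $E(\rho r)\le\rho^{3/2}E(r)$. By scaling, the same choice works for all $r\le1$. Now
\[
J(\rho^j)\le\min\bigl(\rho^{-nj}J(1),\,E(\rho^j)\bigr).
\]
Fix $j_0$ with $\rho^{3j_0/2}K\le\eps_2$. If $J(1)\le\rho^{nj_0}\eps_2$, we get $E(\rho^j)\le\rho^{3j/2}K$ for all $j$ by induction. The induction uses the first bound on $J(\rho^j)$ for $j\le j_0$ and the second one afterwards.

We apply this to the cylinders of radius $\frac12$ with top at any point $(t,x)\in Q_{1/2}$, after decreasing $\eps(K)$ if necessary. It gives
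\[
\int_{t-r^2}^t\int_{B(x,r)}|U|^2\le Cr^{n+\frac32},\qquad0<r\le\tfrac12 .
\]
Repeat the decomposition $U=W+Z$ in $Q_{1/2}$. Summing the kernel bound over dyadic cylinders gives $|W|\le C\sum_{j\ge0}2^{-j/2}$ in $Q_{1/4}$. The term $Z$ is bounded there by \eqref{eq:Z} and \eqref{eq:W1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:liouville}]
We have $u=dh$ in $O$, where $h$ is harmonic and satisfies the Neumann condition in the weak sense. If $O\ne\R^n$, flatten the boundary by a bi-Lipschitz map and reflect evenly. Then $h$ becomes an entire solution of a uniformly elliptic equation in divergence form, with $\nabla h\in L^2+L^n$.

For $R\ge1$ we have $R^{2-n}\int_{B_R}|\nabla h|^2\le C$. Poincar\'e's inequality and De Giorgi's theorem \cite{DG57} give
\[
\operatorname{osc}_{B_r}h\le C(r/R)^\alpha,\qquad r\le R/2,
\]
for some $\alpha>0$. Letting $R\to\infty$ shows that $h$ is constant.
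\end{proof}

\end{document}
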